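# A short proof of synchronisation by weak reciprocal impulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buescu and Oliveira proved that any two planar oscillators with hyperbolic attracting cycles of equal period lock stably under suitable weak reciprocal impulses. We give short proofs of all five of their main theorems. One application of the implicit function theorem and one determinant do the analysis for the four local theorems, and universal locking needs no winding number. For the global theorem, a single Poincaré section replaces their glued return cylinder.

## 1. Results

### Setting

For $i=1,2$, let $F_i$ be a $C^2$ planar vector field with a periodic orbit $\Gamma_i$ of period $T=2\pi/\omega$ and transverse multiplier $\rho_i\in(0,1)$. Let $\Sigma_i$ be a $C^2$ transverse section, crossed once per revolution and meeting $\Gamma_i$ at $p_i$. For $\theta\in\mathbb S^1=\mathbb R/2\pi\mathbb Z$, let $\gamma_i(\theta)$ be the point reached from $p_i$ in time $\theta/\omega$.

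Let $\Theta_i$ be the asymptotic phase and put $Z_i=\nabla\Theta_i\circ\gamma_i$. Along free trajectories $\dot\Theta_i=\omega$. Hence $Z_i\cdot F_i=\omega$, and free motion preserves the *phase difference* $\psi=\Theta_2(x_2)-\Theta_1(x_1)$.

When an oscillator crosses its section it *emits*, and the other oscillator $j$ receives the *kick* $x_j\mapsto K_j^\varepsilon(x_j)$. The kicks are diffeomorphisms defined near $\Gamma_j$, of class $C^2$ in $(x,\varepsilon)$, with $K_j^0=\mathrm{id}$. Put

$$B_i=\partial_\varepsilon K_i^\varepsilon\big|_{\varepsilon=0},\qquad h_i=Z_i\cdot (B_i\circ\gamma_i),\qquad H(\psi)=h_2(\psi)-h_1(-\psi).$$

A simple zero is *downward* if the derivative there is negative, and *upward* otherwise. A *locked state* is a periodic trajectory on which each oscillator emits once per period. *Stable* means orbitally asymptotically stable.

### The theorems

The numbering follows [1], whose headline result is Theorem 3. Our Theorem 1 includes its Corollary 2.9.

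**Theorem 1 (local locking).** Let $\psi_*\ne0$ be a simple zero of $H$. For small $\varepsilon>0$ there is a locally unique locked state within $O(\varepsilon)$ of $\Gamma_1\times\Gamma_2$, with phase difference $\psi_*+O(\varepsilon)$ and multipliers

$$1+\varepsilon H'(\psi_*)+o(\varepsilon),\qquad \rho_1+o(1),\qquad \rho_2+o(1).$$

It is stable if $\psi_*$ is downward, and unstable in the relative-phase direction if $\psi_*$ is upward. Its period is $T-\varepsilon h_2(\psi_*)/\omega+O(\varepsilon^2)$. For fixed $\varepsilon$ it persists under small perturbations of the system.

**Theorem 2 (winding).** Suppose that $W(\psi)=B_2(\gamma_2(\psi))-\omega^{-1}h_1(-\psi)F_2(\gamma_2(\psi))$ never vanishes, that $m=\operatorname{wind}(F_2\circ\gamma_2)-\operatorname{wind}(W)\neq0$, and that all zeros of $H$ are simple. Then $H$ has at least $|m|$ downward and $|m|$ upward zeros. Each one other than $0$ gives a locked state as in Theorem 1. If $H(0)\ne0$, there are thus at least $|m|$ stable and $|m|$ unstable locked states.

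**Theorem 3 (universal locking).** Fix $d_1\neq0$. For every unit vector $d_2$ in an open dense set of full measure, there are $\eta_0,\varepsilon_0>0$ such that the kicks

$$K_1^\varepsilon(x)=x+\varepsilon\eta d_1,\qquad K_2^\varepsilon(x)=x+\varepsilon d_2$$

give a stable locked state whenever $0<\eta<\eta_0$ and $0<\varepsilon<\varepsilon_0$. This persists under small changes of $d_1$, $d_2$ and $\eta$.

Near simultaneous emission we count emissions as in [1]. An oscillator kicked from the incoming side onto or across its section emits at once. A crossing within a fixed short time of the oscillator's own last emission is ignored. At exact simultaneity both kicks act.

Fix two three-dimensional sections of the free flow, one before and one after $(p_1,p_2)$ on its free orbit. The *paired-event transition* $E_\varepsilon$ follows the coupled system from the first to the second. Write $\|f\|_{\rm Lip}=\sup|f|+\operatorname{Lip}f$.

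**Theorem 4 (global dynamics).** Suppose that $\|E_\varepsilon-E_0\|_{\rm Lip}=O(\varepsilon)$ near that orbit, that $H(0)\neq0$, and that $H$ has zeros, all simple. For small $\varepsilon>0$, the global return map has an invariant circle $\mathcal C$ which is a Lipschitz graph over the circle of phase differences. It is normally attracting: near $\mathcal C$, $n$ returns multiply the distance to $\mathcal C$ by at most $Ck^n$, with $k<1$. The dynamics on $\mathcal C$ is topologically Morse–Smale. Its periodic orbits are exactly the locked states of Theorem 1, one near each zero of $H$.

*Topologically Morse–Smale* means that the circle map preserves orientation and has a finite nonempty set of fixed points, alternately attracting and repelling, and that every other orbit wanders from a repelling to an attracting one. The global return map is constructed in Section 4.

Finally, let the fields, sections and kicks depend $C^2$ on a parameter $\delta$, with the system above at $\delta=0$. Let $T_i^\delta$ be the natural periods and put $\Delta_\delta=2\pi(T_1^\delta/T_2^\delta-1)$.

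**Theorem 5 (unequal periods).** Let $\delta(\varepsilon)=O(\varepsilon)$ and $\Delta_{\delta(\varepsilon)}=\varepsilon\nu+o(\varepsilon)$. For small $\varepsilon>0$, every simple zero $\psi_*\neq0$ of $\nu+H$ gives a locally unique locked state with phase difference $\psi_*+o(1)$. Its multipliers and stability are as in Theorem 1.

### Previous work and what is new

The theorems are due to Buescu and Oliveira [1], and to our knowledge theirs are the only previous proofs. Our contribution is the following simplification.

| Theorem | Proof in [1] | Proof here |
|---|---|---|
| 1 | Remainder estimates, elimination of the transverse variables, a scalar equation, a Schur complement | One implicit function theorem and one determinant (Lemma 1) |
| 3 | Umlaufsatz, winding lemma, transversality on a torus, uniform continuation in $\eta$ | The top and bottom of the cycle, Sard in one variable, Lemma 1 |
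| 4 | Event-time estimates, two buffered charts and their quotient, an $\varepsilon$-scaled graph transform, Lipschitz remainder bounds | One section and one contraction inequality |
| 5 | A further reduction using $\delta$-dependent phases | Lemma 1 with the unperturbed phases |

Two hypotheses of [1] also disappear: the "uniform phase hypotheses" in Theorem 5, and the assumption in Theorem 4 that $E_\varepsilon$ is piecewise $C^1$.

No result of [1] is used. We do take from it the use of $\psi$ as an exact invariant of free motion, the appeal to Sard's theorem, and essentially the count in Theorem 2.

The other ideas also have precedents. Lemma 1 is of Malkin–Loud type [2, 3]. Kamenskii, Makarenkov and Nistri [4] avoid Lyapunov–Schmidt reduction for smooth forcing by a different scaling. Dividing the neutral equation by $\varepsilon$ comes from averaging theory; see [5, Lemma 2] for hybrid systems. Our section makes explicit the usual identification of states before and after a jump [6], using a cutoff as the collar in [1] does. The graph transform is Hadamard's; see [7].

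## 2. The return map

**Coordinates.** It is classical that $\Theta_i$ is $C^2$ near $\Gamma_i$ (cf. [8]), and the reason is short. Let $f$ and $\tau$ be the return map and return time of the free oscillator on $\Sigma_i$, in a coordinate vanishing at $p_i$. Near $0$ we have $|f'|\le c<1$. By the chain rule, $f^n$ and its first two derivatives are $O(c^n)$. Therefore

$$\Theta_i|_{\Sigma_i}=\omega\sum_{n\ge0}\bigl(T-\tau\circ f^n\bigr)\tag{1}$$

converges in $C^2$, and the flow extends it to an annulus.

Let $a_i$ be the signed distance from $x_i$ to $\Gamma_i$. Put $a=(a_1,a_2)$ and $\Lambda=\operatorname{diag}(\rho_1,\rho_2)$. Since the cycles are invariant with multipliers $\rho_i$, a free flight of duration $T+O(|a|)$ acts by

$$(\psi,a)\longmapsto\bigl(\psi,\ \Lambda a+O(|a|^2)\bigr).\tag{2}$$

The functions $z=(\psi,a)$ are $C^2$ coordinates on $\mathcal S=\{x_1\in\Sigma_1\}$ near $a=0$. Let $P_\varepsilon$ be the return map to $\mathcal S$, observed just before oscillator 1 emits. Near a point $(\psi,0)$ with $\psi\ne0$, it consists of a kick, a flight to $\Sigma_2$, a kick, and a flight to $\Sigma_1$. Transverse hitting times are $C^2$, so $P_\varepsilon(z)$ is $C^2$ in $z$, $\varepsilon$ and any further parameters. Its fixed points are the nearby locked states, and $P_0$ has the form (2).

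**Phase balance.** Consider a piece of trajectory of bounded duration, starting at $(\psi,a)$, on which each oscillator emits once. Its final phase difference $\psi'$ satisfies

$$\psi'-\psi=\varepsilon H(\psi)+O\bigl(\varepsilon^2+|\varepsilon||a|\bigr).\tag{3}$$

Indeed, the phase difference changes only at the two kicks. It therefore stays within $O(\varepsilon)$ of $\psi$, while the distance to $\Gamma_1\times\Gamma_2$ stays $O(|\varepsilon|+|a|)$. An emitter is on its section, or within $O(\varepsilon)$ of it if just kicked across, so its phase is $O(|\varepsilon|+|a|)$. The kicks are thus received within $O(|\varepsilon|+|a|)$ of $\gamma_2(\psi)$ and $\gamma_1(-\psi)$. A kick changes $\Theta_i$ by $\varepsilon\nabla\Theta_i\cdot B_i+O(\varepsilon^2)$, which gives (3).

## 3. The local theorems

Let the fields, sections and kicks depend $C^2$ on $\varepsilon$ and on a finite-dimensional parameter $\mu$, and reduce at $\varepsilon=0$ to the given uncoupled pair. Keep the functions $(\psi,a)$ of that pair as coordinates. The return map is $C^2$ and preserves $\psi$ at $\varepsilon=0$, so it can be written

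$$P=(\psi+\varepsilon G,\ A),\qquad G(z,\varepsilon,\mu)=\int_0^1(\partial_\varepsilon\psi')(z,t\varepsilon,\mu)\,dt,$$

with $G$ of class $C^1$. Let $G_\mu(\psi)$ be the value of $G$ at $a=0$, $\varepsilon=0$.

**Lemma 1.** Let $\psi_*\neq0$ be a simple zero of $G_{\mu_0}$, with derivative $c$. Then $z_*=(\psi_*,0)$ has a neighbourhood containing exactly one fixed point of $P$ for all $(\varepsilon,\mu)$ near $(0,\mu_0)$ with $\varepsilon>0$. This point is $z_*+O(\varepsilon+|\mu-\mu_0|)$. As $(\varepsilon,\mu)\to(0,\mu_0)$, its multipliers are

$$\lambda_0=1+\varepsilon(c+o(1)),\qquad\lambda_i=\rho_i+o(1)\quad(i=1,2).$$

It is attracting if $c<0$, and unstable in the relative-phase direction if $c>0$.

*Proof.* Put $\Psi=(G,\,A-a)$, so that

$$P-\mathrm{id}=\operatorname{diag}(\varepsilon,1,1)\,\Psi .\tag{4}$$

By (2), at $(z_*,0,\mu_0)$ the $C^1$ map $\Psi$ vanishes and

$$D_z\Psi=\begin{pmatrix}c&*\\0&\Lambda-I\end{pmatrix}$$

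is invertible. The implicit function theorem gives the fixed point, its uniqueness and its position.

At the fixed point $DP\to\operatorname{diag}(1,\rho_1,\rho_2)$. So two eigenvalues tend to $\rho_1$ and $\rho_2$. The third, $\lambda_0$, is real, and its eigenline tends to the $\psi$-axis. Differentiate (4) and take determinants:

$$(\lambda_0-1)(\lambda_1-1)(\lambda_2-1)=\varepsilon\det D_z\Psi=\varepsilon\bigl(c(\rho_1-1)(\rho_2-1)+o(1)\bigr).$$

Hence $\lambda_0-1=\varepsilon(c+o(1))$. ∎

**Proof of Theorem 1.** Apply Lemma 1 with no parameter; by (3), $G_\mu=H$. Over one period $\mathcal T$ the phase of oscillator 2 gains

$$2\pi=\omega\mathcal T+\varepsilon h_2(\psi_*)+O(\varepsilon^2),$$

which gives the period. The fixed point is hyperbolic, so it persists. ∎

**Proof of Theorem 2.** Identify the plane with $\mathbb C$, so that $H=\operatorname{Re}(Z_2\overline W)$. Since $Z_2\cdot F_2>0$, the fields $Z_2$ and $F_2$ have the same winding number. Thus $Z_2\overline W$ winds $m$ times about the origin. It meets the positive and negative real axes alternately, at least $|m|$ times each. Between consecutive such visits $H$ has a zero, alternately downward and upward. Apply Theorem 1. ∎

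**Proof of Theorem 3.** We first show that $h_2=Z_2\cdot d_2$ takes both signs, for any $d_2$. Draw $d_2$ horizontally. At a highest point and at a lowest point of $\Gamma_2$, the velocity is horizontal. The region bounded by $\Gamma_2$ lies below the first point and above the second, and it always lies on the same side of the direction of motion. So $F_2$ points along $d_2$ at one of these points and along $-d_2$ at the other. Since $Z_2\cdot F_2>0$, the function $h_2$ has opposite signs there.

Next let $u=Z_2/|Z_2|$, a $C^1$ map of the circle. By Sard's theorem, its critical values together with $u(0)$ form a compact null set. Choose $d_2$ perpendicular to no element of this set. Such directions form an open dense set of full measure.

Then $h_2(0)\neq0$. At a zero of $h_2$ we have $u\perp d_2$, so $u'$ is a nonzero multiple of $d_2$ and the zero is simple. Hence $h_2$ has a downward zero $\psi_*\ne0$.

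Apply Lemma 1 to the kicks $x+\varepsilon b_i$, with $\mu=(b_1,b_2)$ and $\mu_0=(0,d_2)$. By (3), $G_{\mu_0}=h_2$. We obtain one $\varepsilon_0$ that gives stable locking for all $0<\varepsilon<\varepsilon_0$ and all $(b_1,b_2)$ in an open neighbourhood of $(0,d_2)$. This neighbourhood contains $(\eta d_1,d_2)$ for all small $\eta$, and its openness is the asserted persistence. ∎

**Proof of Theorem 5.** Keep the phases $\Theta_i$ of the system at $\delta=0$. Along the free flow with parameter $\delta$,

$$\dot\Theta_i=\omega+\delta\,\nabla\Theta_i\cdot\partial_\delta F_i+O(\delta^2).$$

So a flight of duration $t=T+O(\delta)$, starting within $O(\delta)$ of $\Gamma_i$, gains the phase

$$\omega t+\delta M_i+O(\delta^2),\qquad M_i=\oint_{\Gamma_i}\nabla\Theta_i\cdot\partial_\delta F_i\big|_{\delta=0}\,dt .$$

Applied to the perturbed cycles, this gives $2\pi=\omega T_i^\delta+\delta M_i+O(\delta^2)$. Hence $\Delta_\delta=\delta M+O(\delta^2)$, where $M=M_2-M_1$. Applied to the uncoupled return from $a=0$, it gives $\psi'-\psi=\delta M+O(\delta^2)$.

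Now put $\delta=\varepsilon\mu$. By (3) and the chain rule, $G_\mu=H+\mu M$. The limit points $\mu_0$ of $\delta(\varepsilon)/\varepsilon$ form a compact set, and each satisfies $\mu_0M=\nu$. Apply Lemma 1 at each of them. A finite subcover gives one neighbourhood of $z_*$ containing at most one fixed point for all small $\varepsilon$. Existence and the asymptotics hold along every sequence $\varepsilon\to0^+$ on which $\delta/\varepsilon$ converges, and hence as $\varepsilon\to0^+$.

Finally, the series (1) converges uniformly in $\delta$. Measuring the phase difference with the perturbed phases therefore changes it only by $o(1)$. ∎

## 4. The global theorem

Call a family $f_\varepsilon$ of maps between sections *regular* near a point if $f_0$ is a local $C^2$ diffeomorphism and $\|f_\varepsilon-f_0\|_{\rm Lip}=O(\varepsilon)$ on a fixed neighbourhood. By hypothesis, $E_\varepsilon$ is regular.

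The estimate holds for any family that is $C^2$ in $(z,\varepsilon)$. It also holds for two such families with the same $f_0$, pasted along a fixed $C^2$ hypersurface on which they agree: straighten the hypersurface and split segments there.

Compositions and local inverses of regular families are regular. To see this, note first that regularity is independent of $C^2$ coordinates. Indeed, $\varphi\circ f_\varepsilon-\varphi\circ f_0$ equals $f_\varepsilon-f_0$ multiplied by the uniformly Lipschitz matrix $\int_0^1D\varphi(f_0+t(f_\varepsilon-f_0))\,dt$. We may therefore take the maps at $\varepsilon=0$ to be the identity, and use

$$g\circ f-\mathrm{id}=(g-\mathrm{id})\circ f+(f-\mathrm{id}),\qquad f^{-1}-\mathrm{id}=-(f-\mathrm{id})\circ f^{-1}.$$

The inverse exists on a fixed neighbourhood, and is uniformly Lipschitz, by the contraction principle.

### One section for all phase differences

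We observe oscillator 1 half a period before it emits, in a variable that does not jump when it is kicked.

Fix a function $s$ on a thin annulus about $\Gamma_2$, with values in $[0,1]$ and $C^2$ off $\Sigma_2$. Let it equal $1$ just after $\Sigma_2$, fall to $0$ within a quarter turn, and stay $0$ up to and including $\Sigma_2$. Define $y=(y_1,y_2)$ by

$$x_1=K_1^{\varepsilon s(x_2)}(y_1),\qquad x_2=y_2 .\tag{5}$$

While $\Theta_1(x_1)\in[\pi/2,3\pi/2]$, oscillator 1 does not emit, so $x_2$ moves freely. If oscillator 2 emits, then $x_1$ jumps by $K_1^\varepsilon$ and $s$ jumps from $0$ to $1$, so $y_1$ does not jump. Otherwise $\frac{d}{dt}\Theta_1(y_1)=\omega+O(\varepsilon)$. Hence $y$ crosses

$$N=\{\Theta_1(y_1)=\pi\}$$

exactly once between consecutive emissions of oscillator 1.

The *global return map* $R_\varepsilon$ sends the value of $y$ at one crossing to its value at the next. We use $(\psi,a)$, evaluated at $y$, as coordinates on $N$. The map $R_0$ is the free flight of duration $T$.

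**Lemma 2.** On a fixed tube $\{|a|\le\ell\}$ in $N$, we have $\|R_\varepsilon-R_0\|_{\rm Lip}=O(\varepsilon)$, and $R_\varepsilon$ satisfies (3).

*Proof.* By compactness it suffices to work near each point $(\psi_0,0)$.

Suppose $\psi_0=0$. Then $s=0$ and $y=x$ at both crossings. So $R_\varepsilon$ is $E_\varepsilon$ composed with two free flights, and is regular. Each oscillator emits exactly once on the way: the later one reaches its section by the flow or by the kick, and any recrossing occurs within time $O(\varepsilon)$ and is ignored. Thus (3) applies directly.

Suppose $\psi_0\ne0$. Let $\beta_\varepsilon(y)\in\mathcal S$ be the state just before the next emission of oscillator 1. By definition,

$$\beta_\varepsilon\circ R_\varepsilon=P_\varepsilon\circ\beta_\varepsilon .\tag{6}$$

The free flight $\beta_0$ is a local diffeomorphism preserving $\psi$ and the set $\{a=0\}$. If $\psi_0\neq\pi$, then $y_2$ is away from $\Sigma_2$ and $\beta_\varepsilon(y)$ is $C^2$ in $(y,\varepsilon)$. If $\psi_0=\pi$, there are two formulas:

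- if $y_2$ is before or on $\Sigma_2$, flow until $x_2\in\Sigma_2$, apply $K_1^\varepsilon$, and flow to $\mathcal S$;
- if $y_2$ is after $\Sigma_2$, apply $K_1^\varepsilon$, as (5) prescribes, and flow to $\mathcal S$.

Both extend as $C^2$ maps across $\{y_2\in\Sigma_2\}$, agree there, and reduce to $\beta_0$ at $\varepsilon=0$. So $\beta_\varepsilon$ is regular in either case, and so is $R_\varepsilon=\beta_\varepsilon^{-1}\circ P_\varepsilon\circ\beta_\varepsilon$.

Finally, $e=\psi\circ\beta_\varepsilon-\psi$ satisfies $\|e\|_{\rm Lip}=O(\varepsilon)$. By (6), the phase increments of $R_\varepsilon$ at $y$ and of $P_\varepsilon$ at $\beta_\varepsilon(y)$ differ by

$$e(R_\varepsilon y)-e(y)=O(\varepsilon)\,|R_\varepsilon y-y|=O\bigl(\varepsilon^2+|\varepsilon||a|\bigr).$$

The point $\beta_\varepsilon(y)$ has angle $\psi+O(\varepsilon)$ and transverse size $O(|\varepsilon|+|a|)$. So (3) passes from $P_\varepsilon$ to $R_\varepsilon$. ∎

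### Proof of Theorem 4

**The invariant circle.** Use the maximum norm and lift $\psi$ to $\mathbb R$. Put $L(\psi,a)=(\psi,\Lambda a)$ and $\rho=\max\rho_i$, and fix $\kappa>0$ with $k=\rho+2\kappa<1$. By (2), $DR_0=L$ along $a=0$. For small $\ell$ and then small $\varepsilon$, Lemma 2 gives

$$\operatorname{Lip}(R_\varepsilon-L)\le\kappa,\qquad |a'|\le k|a|+O(\varepsilon)\tag{7}$$

on the tube. In particular, the tube is mapped into itself.

Take a $1$-Lipschitz graph $a=g(\psi)$ over $\mathbb S^1$ in the tube, and two of its points whose angles differ by $t>0$. The angles of their images differ by at least $(1-\kappa)t$, in the same order. Their $a$-coordinates differ by at most $(\rho+\kappa)t\le(1-\kappa)t$. So the image is a $1$-Lipschitz graph $\hat g$, and the induced circle map is an orientation-preserving homeomorphism.

For $z=(\psi,a)$, let $v_g(z)=|a-g(\psi)|$. The images of $z$ and $(\psi,g(\psi))$ differ by at most $\kappa v_g(z)$ in angle and $(\rho+\kappa)v_g(z)$ in $a$. Hence

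$$v_{\hat g}(R_\varepsilon z)\le k\,v_g(z).\tag{8}$$

Taking $z$ on a second graph shows that $g\mapsto\hat g$ is a contraction in the supremum norm. Let $g$ be its fixed point and $\mathcal C$ the graph of $g$. Since

$$\operatorname{dist}(z,\mathcal C)\le v_g(z)\le2\operatorname{dist}(z,\mathcal C),$$

inequality (8) also gives normal attraction. Invariance and (7) give $\sup|g|=O(\varepsilon)$.

**The dynamics on it.** By Lemma 2, the circle map on $\mathcal C$ is

$$q(\psi)=\psi+\varepsilon H(\psi)+O(\varepsilon^2).$$

Fix small disjoint open intervals about the finitely many zeros of $H$. Outside them, $q(\psi)-\psi$ has the sign of $H$ for small $\varepsilon>0$. So each interval contains a fixed point, and there are none elsewhere.

Because $H(0)\ne0$, relation (6) holds near each zero. It maps the fixed points there injectively to fixed points of $P_\varepsilon$ in the neighbourhood given by Lemma 1. Each interval therefore contains exactly one fixed point, the locked state of Theorem 1, and $q(\psi)-\psi$ changes sign there as $H$ does.

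Between consecutive fixed points, the increasing map $q$ moves every point monotonically from one end to the other. Thus $q$ is topologically Morse–Smale, with no other periodic or nonwandering points.

**The return map of [1].** The map $\mathcal R_\varepsilon$ of [1] observes each revolution on $\mathcal S$ when $\psi$ is away from $0$, and on the incoming section of $E_\varepsilon$ when $\psi$ is near $0$. Two observations of the same revolution are identified. On each piece its coordinates are, by construction, $O(\varepsilon)$-close in $C^1$ to fixed $C^2$ coordinates with angle $\psi$.

Sending $y\in N$ to its observation, by $\beta_\varepsilon$ or by a free flight, conjugates $R_\varepsilon$ to $\mathcal R_\varepsilon$. This conjugacy is regular near every point of $\{a=0\}$, and at $\varepsilon=0$ it is a diffeomorphism preserving $\psi$. It is therefore bi-Lipschitz on a fixed tube and changes the angle by $O(\varepsilon)$ in Lipschitz norm. It carries $\mathcal C$ to a Lipschitz graph, and every conclusion above holds for $\mathcal R_\varepsilon$ as well. ∎
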